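\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\ot{\otimes}
\def\ra{\rightarrow}
\def\rt{\triangleright}
\def\lt{\triangleleft}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\D{\Delta}
\def\G{\Gamma}
\def\Oc{\mathcal{O}}
\def\Ec{\mathcal{E}}
\def\Hc{\mathcal{H}}
\def\Fa{\mathfrak{a}}
\def\Fc{\mathfrak{c}}
\def\Fg{\mathfrak{g}}
\def\nin{\noindent}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Id}{Id}
\newcommand{\ps}[1]{{}_{(#1)}}
\newcommand{\ns}[1]{{}_{\langle #1\rangle}}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
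\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Smooth integrations of finite group schemes and of abelian extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\nin It is an open question whether every finite dimensional Hopf algebra is a quotient of a noetherian Hopf algebra of finite global dimension. We give a positive answer, in every characteristic, for all cocommutative Hopf algebras, for their Drinfeld doubles, and for all abelian extensions whose cocommutative quotient is a restricted enveloping algebra or the group algebra of a Frobenius kernel. The Hopf algebras that we construct are affine and finite over their centers, and their global dimension is computed. These results follow from a necessary and sufficient condition, stated in terms of the associated matched pair, for an abelian extension to be covered by an affine abelian extension of finite global dimension with the same cocommutative quotient. The question for arbitrary finite dimensional Hopf algebras is not settled here.
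\end{abstract}

\section{Introduction}

A finite dimensional Hopf algebra is either semisimple or of infinite global dimension. Nevertheless, the best understood examples come from Hopf algebras which are homologically smooth. The restricted enveloping algebra $u(\Fg)$ is a quotient of $U(\Fg)$, the coordinate ring of a finite group scheme is a quotient of $\Oc(GL_N)$, and a small quantum group is a quotient of a De Concini-Kac quantum group. Let us call a surjection of Hopf algebras $U\ra H$ a \emph{smooth integration} of $H$ if $U$ is noetherian and has finite global dimension. The following question is, to our knowledge, due to Etingof.

\begin{center}
\emph{Does every finite dimensional Hopf algebra have a smooth integration?}
\end{center}

\nin For the group algebra of a finite group the answer is classical. If the group is presented as $\mathsf F/\mathsf R$, with $\mathsf F$ free of finite rank, then $\mathsf F/[\mathsf R,\mathsf R]$ is torsion free and virtually abelian. This goes back to Higman \cite{Higm} and to Auslander-Kuranishi \cite{AuslKura}.

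\medskip

\nin The closest earlier work is that of Negron-Pevtsova \cite{NegrPevt}, who base a support theory on smooth integrations. Their examples include small quantum groups, restricted enveloping algebras and Drinfeld doubles of height one group schemes. They require $U$ to be a deformation of $H$ over a smooth \emph{central} subalgebra. This forces the cohomology of $H$ to be finite over a subalgebra generated in degree two, which already fails for the quaternion group in characteristic $2$. For general finite group schemes one must therefore give up centrality. We work instead with normal commutative Hopf subalgebras, that is, within the commutative-by-finite Hopf algebras studied by Brown-Couto \cite{BrowCout}.

\medskip

\nin Let $k$ be an algebraically closed field. For a finite group scheme $F$ we write $kF=\Oc(F)^\ast$ for its group algebra. Every finite dimensional cocommutative Hopf algebra is of this form. We consider finite dimensional abelian extensions
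$$
k\ra \Oc(\G)\ra H\ra kF\ra k .
$$
They are semisimple in characteristic zero, so the interest lies in positive characteristic. We prove that $H$ has a smooth integration $U$, which is affine and a finite module over its center, in each of the following cases.

\begin{enumerate}
\item The extension is cocentral, and $F$ and $\G$ are arbitrary. This includes $kF$ itself and its Drinfeld double, for $F$ of any height, connected or not.
\item The group scheme $F$ is infinitesimal of height one, or a Frobenius kernel $G_{(r)}$ of a smooth algebraic group, or constant. Here $\G$, the mutual actions and the cocycles are arbitrary. This includes the bicrossed products of all matched pairs of restricted Lie algebras.
\end{enumerate}

\nin Both statements follow from one criterion. The extension makes $\G$ act on the scheme $F$, fixing the identity. The group scheme $\Aut_\ast(F)$ of all such automorphisms carries in turn an action of $F$. In Theorem \ref{main} we show that $H$ is a quotient, over $kF$, of an affine abelian extension of finite global dimension if and only if the image of $\G$ lies in a smooth $F$-stable subgroup $\Phi\subseteq\Aut_\ast(F)$. In that case one can achieve
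$$
\gldim U=\dim\Phi+(\dim H)^2-\dim kF+1 .
$$

\nin The construction is a Hopf algebraic version of $\mathsf F/[\mathsf R,\mathsf R]$. The free group is replaced by Takeuchi's free Hopf algebra on a matrix coalgebra \cite{Take71}. Its projection onto $kF$ need not have a normal kernel. We repair this by adjoining $\Oc(\Phi)$ and imposing the relations which make $kF$ a Yetter-Drinfeld module, and we then abelianize the kernel. To see that nothing collapses we use a bicrossed product of $\Oc(\Phi)$ and $kF$, which is an analogue of the Hopf algebras of Connes-Moscovici \cite{ConnMosc} with $\Aut_\ast(F)$ in the role of the diffeomorphisms fixing a point. The lifting property of free Hopf algebras, that is, their quasi-freeness in the sense of Cuntz-Quillen \cite{CuntQuil}, is used twice. It shows first that the abelianized kernel is smooth, and then that the whole extension has finite global dimension.

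\medskip

\nin We do not answer the question in full. Our method says nothing about Hopf algebras which are not quotients of abelian extensions, and Example \ref{ex-fail} shows that the criterion itself can fail.

\tableofcontents

\section{Abelian extensions and stable groups of automorphisms}

In this section we first collect what we need from Hopf-Galois theory. We then attach to an abelian extension a group of automorphisms of the scheme $F$, and conversely an abelian extension to every stable group of automorphisms.

\medskip

\nin Throughout, $F$ is a finite group scheme over $k$, $B=kF$, and $n=\dim B$. For a commutative algebra $R$, the group $F(R)$ consists of the group-like elements of $R\ot B$. We write $\D(t)=t\ps{1}\ot t\ps{2}$ for comultiplications, $x\mapsto x\ns{-1}\ot x\ns{0}$ for left coactions, and $K^+=K\cap\ker\ve$. Antipodes are not assumed to be bijective. Modules are left modules unless stated otherwise, and affine means finitely generated as an algebra.

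\subsection{Hopf algebras over a finite group scheme}

\begin{definition}
A \emph{Hopf algebra over $B$} is a Hopf algebra $T$ with a surjective Hopf algebra map $\pi:T\ra B$ such that $T$ is injective as a right $B$-comodule. Its \emph{kernel} is the subalgebra
$$
K_T=\big\{t\in T \;\big|\; t\ps{1}\ot\pi(t\ps{2})=t\ot 1\big\}.
$$
We call $T$ \emph{normal} if $K_T=\{t\in T\mid \pi(t\ps{1})\ot t\ps{2}=1\ot t\}$, and an \emph{abelian extension} of $B$ if it is normal and $K_T$ is commutative. A \emph{map over $B$} is a Hopf algebra map commuting with the projections.
\end{definition}

\nin The kernel is stable under the adjoint action $t\rt a=t\ps{1}aS(t\ps{2})$, and maps over $B$ send kernels into kernels. If $T$ is normal then $K_T$ is a Hopf subalgebra. Indeed, the right coinvariants form a left coideal, the left coinvariants form a right coideal, and $S$ sends the former into the latter.

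\begin{lemma}\label{lem-inj}
Let $\pi:T\ra B$ be a surjective Hopf algebra map. Assume that $T$ has a left comodule $W$ which, as a $B$-comodule, is isomorphic to $B^{\oplus m}$ with $1\le m<\infty$. Then $T$ is a Hopf algebra over $B$. If $T$ is finite dimensional, then $W=T$ is such a comodule.
\end{lemma}

\begin{proof}
Since $B^\ast$ is a Frobenius algebra, projective and injective $B$-comodules coincide, and this class is closed under tensoring with arbitrary comodules. The transpose $W^\ast$ is a right $T$-comodule which is injective over $B$. Hence $W^\ast\ot T$, with the diagonal coaction, is injective over $B$. It is also a nonzero right Hopf module over $T$, and so it is a direct sum of copies of the comodule $T$. Thus $T$ is injective over $B$.

If $T$ is finite dimensional, then $T$ is a free $T^\ast$-module of rank one, and $T^\ast$ is free over its Hopf subalgebra $B^\ast$ by the Nichols-Zoeller theorem \cite{NichZoel}.
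\end{proof}

\begin{lemma}\label{lem-galois}
Let $T$ be a Hopf algebra over $B$, with kernel $K$.
\begin{enumerate}
\item[(i)] $T$ is a finitely generated projective $K$-module on both sides, and $\End(T_K)\cong T\# B^\ast$.
\item[(ii)] $\ker\pi=K^+T=TK^+$.
\item[(iii)] For every right ideal $\Fa$ of $K$, the natural map from $K/\Fa$ to the $B$-coinvariants of $T/\Fa T$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
The Galois map $T\ot_KT\ra T\ot B$, $s\ot t\mapsto st\ps{1}\ot\pi(t\ps{2})$, is onto because it sends $S(t\ps{1})\ot t\ps{2}$ to $1\ot\pi(t)$. For a comodule algebra over a finite dimensional Hopf algebra, surjectivity of the Galois map implies its bijectivity and the assertions in (i). This is the theorem of Kreimer-Takeuchi \cite{KreiTake}, see also \cite[\S8.3]{Mont}.

Applying $k\ot_T-$ to the Galois map gives $T/K^+T\cong B$. As the antipode of $B$ is bijective, the opposite Galois map $s\ot t\mapsto s\ps{1}t\ot\pi(s\ps{2})$ is bijective too, and applying $-\ot_Tk$ to it gives $T/TK^+\cong B$.

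Finally, Schneider's theorem \cite[Theorem I]{Schn} states that, for an injective comodule algebra with surjective Galois map, $M\mapsto M\ot_KT$ is an equivalence from right $K$-modules to relative Hopf modules, whose inverse is the functor of coinvariants. We get (iii) by taking $M=K/\Fa$.
\end{proof}

\nin Let $T$ be an abelian extension with kernel $K$. Then $K^+$ acts by zero on $K$ under the adjoint action, so this action factors through $B$ by Lemma \ref{lem-galois}(ii). There is also a coaction in the opposite direction.

\begin{lemma}\label{lem-coaction}
Let $T$ be an abelian extension of $B$, with kernel $K$. The formula
\begin{equation}\label{adjoint}
\pi(t)\ns{-1}\ot\pi(t)\ns{0}=t\ps{1}S(t\ps{3})\ot\pi(t\ps{2})
\end{equation}
makes $B$ a left $K$-comodule coalgebra in which $1$ is coinvariant. For all $t\in T$ and $b,x\in B$ we have
\begin{align}
&t\ps{1}x\ns{-1}\ot\pi(t\ps{2})x\ns{0}=(\pi(t\ps{1})x)\ns{-1}\,t\ps{2}\ot(\pi(t\ps{1})x)\ns{0},\label{YD}\\
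&(bx)\ns{-1}\ot(bx)\ns{0}=b\ps{1}\ns{-1}(b\ps{2}\rt x\ns{-1})\ot b\ps{1}\ns{0}x\ns{0}.\label{product}
\end{align}
\end{lemma}

\begin{proof}
The adjoint coaction $t\mapsto t\ps{1}S(t\ps{3})\ot t\ps{2}$ makes $T$ a comodule coalgebra over itself. Since $K$ is a Hopf subalgebra on which $\pi=\ve$, the right hand side of \eqref{adjoint} vanishes on $TK^+=\ker\pi$. So the coaction descends to $B$. It takes values in $K\ot B$, because the cocommutativity of $B$ gives
$$
t\ps{1}S(t\ps{5})\ot\pi(t\ps{2}S(t\ps{4}))\ot\pi(t\ps{3})=t\ps{1}S(t\ps{3})\ot1\ot\pi(t\ps{2}).
$$
Applying \eqref{adjoint} to a product, we obtain
$$
(\pi(t)x)\ns{-1}\ot(\pi(t)x)\ns{0}=t\ps{1}x\ns{-1}S(t\ps{3})\ot\pi(t\ps{2})x\ns{0}.
$$
This yields \eqref{YD} at once. It yields \eqref{product} in view of $aS(t)=S(t\ps{1})(t\ps{2}\rt a)$.
\end{proof}

\nin Equation \eqref{YD} says that $B$ is a Yetter-Drinfeld module over $T$.

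\subsection{Stable subgroups and their bicrossed products}

Let $\Aut_\ast(F)$ be the group scheme of automorphisms of the scheme $F$ which fix the identity. Its $R$-points are the $R$-coalgebra automorphisms of $R\ot B$ fixing $1$, so it is a closed subgroup scheme of the general linear group of $B$. We let it act on the right, $x\mapsto x^\vp$. For points $\vp$ of $\Aut_\ast(F)$ and $f$ of $F$, we define the point $\vp\lt f$ of $\Aut_\ast(F)$ by
\begin{equation}\label{mp1}
(fx)^\vp=f^\vp\,x^{\vp\lt f}.
\end{equation}
It follows directly from this definition that $\lt$ is a right action of $F$, and that
\begin{equation}\label{mp2}
(\vp\psi)\lt f=(\vp\lt f)(\psi\lt f^\vp),\qquad 1\lt f=1 .
\end{equation}

\begin{definition}
A closed subgroup scheme $\Phi\subseteq\Aut_\ast(F)$ is \emph{stable} if it is invariant under the action $\lt$ of $F$.
\end{definition}

\nin For an abelian extension $T$ we put $\G_T=\Spec K_T$. By Lemma \ref{lem-coaction}, the rule $x^\gamma=\gamma(x\ns{-1})x\ns{0}$ defines a homomorphism
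$$
\rho_T:\G_T\ra\Aut_\ast(F).
$$

\begin{lemma}\label{lem-image}
The image of $\rho_T$ is stable. If $U\ra T$ is a map over $B$ of abelian extensions, then $\rho_T$ factors through $\rho_U$.
\end{lemma}

\begin{proof}
The group $F$ acts on $\G_T$ by $(\gamma\cdot f)(a)=\gamma(f\rt a)$. Evaluating \eqref{product} at $\gamma$, with $b=f$, we get $(fx)^\gamma=f^\gamma x^{\gamma\cdot f}$. So $\rho_T$ is $F$-equivariant. The second assertion holds because \eqref{adjoint} is preserved by maps over $B$.
\end{proof}

\nin Conversely, let $\Phi$ be stable and let $E=\Oc(\Phi)$. Then $B$ is a left $E$-comodule coalgebra through the \emph{tautological coaction}, defined by $x^\vp=x\ns{-1}(\vp)\,x\ns{0}$. Moreover, $E$ is a left $B$-module algebra through $(f\rt e)(\vp)=e(\vp\lt f)$.

\begin{proposition}\label{prop-bicrossed}
The smash product $\Ec_\Phi=E\# B$, with the comultiplication
\begin{equation}\label{coproduct}
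\D(eb)=e\ps{1}\,b\ps{1}\ns{-1}\,b\ps{2}\ot e\ps{2}\,b\ps{1}\ns{0}
\end{equation}
and the projection $\pi(eb)=\ve(e)b$, is an abelian extension of $B$ with kernel $E$. Its coaction \eqref{adjoint} is the tautological one. The regular left $B$-comodule lifts to a left $\Ec_\Phi$-comodule.
\end{proposition}

\begin{proof}
The identity \eqref{mp1} translates into \eqref{product}, and \eqref{mp2} translates into
$$
\D(b\rt e)=b\ps{1}\ns{-1}(b\ps{2}\rt e\ps{1})\ot b\ps{1}\ns{0}\rt e\ps{2},\qquad \ve(b\rt e)=\ve(b)\ve(e).
$$
Since $E$ is commutative and $B$ is cocommutative, these are all the conditions required for the bicrossed product Hopf algebra of $E^{\rm cop}$ and $B$, see \cite{Take81} and \cite[\S6.2]{Maji}. Its antipode $eb\mapsto S(b\ns{0})S(eb\ns{-1})$ is bijective. Hence its co-opposite, which is $\Ec_\Phi$, is a Hopf algebra.

By \eqref{coproduct}, the subspace $B\subseteq\Ec_\Phi$ is a left coideal which lifts the regular comodule. So $\Ec_\Phi$ is a Hopf algebra over $B$ by Lemma \ref{lem-inj}. For $t=eb$ we have
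$$
\pi(t\ps{1})\ot t\ps{2}=b\ps{1}\ot eb\ps{2},\qquad
t\ps{1}\ot\pi(t\ps{2})=\pi(t\ps{1})\ns{-1}\,t\ps{2}\ot\pi(t\ps{1})\ns{0},
$$
where the coaction is the tautological one. The first identity shows that the left coinvariants are $E$. Now the map
\begin{equation}\label{Theta}
\Theta(t\ot x)=x\ns{-1}t\ot x\ns{0}
\end{equation}
fixes every $t\ot1$. It is bijective, with inverse $t\ot x\mapsto S(x\ns{-1})t\ot x\ns{0}$, since $E$ is commutative. The second identity reads $t\ps{1}\ot\pi(t\ps{2})=\Theta(t\ps{2}\ot\pi(t\ps{1}))$, so the right and the left coinvariants agree. Finally, applying the second identity to $t\ps{1}$ and multiplying the first factor on the right by $S(t\ps{2})$, we get \eqref{adjoint}.
\end{proof}

\section{Finiteness and regularity of abelian extensions}

In this section we first show that the kernel of a normal Hopf algebra over $B$ can be abelianized, and that finite generation as a Hopf algebra is enough to make the result noetherian. We then give a criterion for finite global dimension.

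\subsection{Abelianizing the kernel}

\begin{lemma}\label{lem-ab}
Let $T$ be a normal Hopf algebra over $B$ with kernel $K$, and let $\Fc$ be the ideal of $K$ generated by all commutators. Then $\Fc T$ is a Hopf ideal of $T$, contained in $(\ker\pi)^2$.
\end{lemma}

\begin{proof}
Write $\ov a$ for the class of $a\in K$ in $K/\Fc$. For $a,a'\in K$ we have $\ov{a'\rt a}=\ve(a')\ov a$. Hence $\ov{t\rt a}$ vanishes for $t\in K^+T=\ker\pi$, and we get a linear map
$$
K\ra\Hom(B,K/\Fc),\qquad a\mapsto\big(\pi(t)\mapsto\ov{t\rt a}\big).
$$
It is an algebra map for the convolution product, since $t\rt(aa')=(t\ps{1}\rt a)(t\ps{2}\rt a')$. Its target is commutative because $B$ is cocommutative. So the map kills $\Fc$, which means that $T\rt\Fc\subseteq\Fc$.

From $ta=(t\ps{1}\rt a)t\ps{2}$ we now obtain $T\Fc\subseteq\Fc T$. Thus $\Fc T$ is the ideal generated by the Hopf ideal $\Fc$ of the Hopf subalgebra $K$, and it is a Hopf ideal. The last assertion follows from $\Fc\subseteq(K^+)^2$.
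\end{proof}

\begin{proposition}\label{prop-affine}
Let $U$ be an abelian extension of $B$, with kernel $R$, which is generated as a Hopf algebra by a finite dimensional subcoalgebra $D$. Then $U$ and $R$ are affine, and $U$ is a finite module over an affine central subalgebra. In particular $U$ is noetherian.
\end{proposition}

\begin{proof}
We put $z(u)=S^2(u\ps{1})S(u\ps{2})$. Since $S^2=\Id$ on $B$, the right $B$-coaction on $z(u)$ is
$$
S^2(u\ps{1})S(u\ps{4})\ot\pi(u\ps{2}S(u\ps{3}))=z(u)\ot1 .
$$
So $z(u)\in R$. Since $S^2=\Id$ on $R$, we have $z(ua)=\ve(a)z(u)$ for $a\in R$. Thus $z$ factors through $U/UR^+=B$, and $Z=z(U)$ is a finite dimensional subspace of $R$.

The identity $S^2(u)=z(u\ps{1})u\ps{2}$ gives $S^2(D)\subseteq ZD$. Therefore the subalgebra generated by $D+S(D)+Z+S(Z)$ is stable under $S$. It contains every $S^i(D)$, so it equals $U$. Hence $U$ is affine.

By Lemma \ref{lem-galois}(i), the algebra $\End(U_R)\cong U\# B^\ast$ is affine, and it is a finite module over its central subalgebra $R$. The Artin-Tate lemma \cite[13.9.10]{McCoRobs} then shows that $R$ is affine. The finite group scheme $F$ acts on $R$, so $R$ is a finite module over the invariants $R^F$, and $R^F$ is affine \cite[\S4.2]{Mont}. These invariants are central in $U$, since $ua=(u\ps{1}\rt a)u\ps{2}$. As $U$ is finite over $R$, the proof is complete.
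\end{proof}

\subsection{A criterion for finite global dimension}

Smoothness of the kernel is not sufficient for finite global dimension, as $U=B$ shows. What is needed in addition is that $U$ retains enough of the square zero extensions of $B$. We use the fact that the global dimension of a Hopf algebra equals the projective dimension of its trivial module \cite{LoreLore}.

\begin{proposition}\label{prop-regular}
Let $T\ra U$ and $T\ra\ov T$ be maps over $B$ between Hopf algebras over $B$. Assume that
\begin{enumerate}
\item[(a)] $T\ra U$ is surjective, and the ideal $\ker(T\ra U)$ is contained in $(\ker\pi)^2$;
\item[(b)] $\Ext^2_{\ov T}(k,N)=0$ for every $\ov T$-module $N$;
\item[(c)] the trivial module over $R=K_U$ has finite projective dimension $d$.
\end{enumerate}
Then $\gldim U=d$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-galois}, $U$ is flat over $R$ and $B=U\ot_Rk$. Hence $\pd_UB\le d$. We choose an exact sequence of $B$-modules
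$$
0\ra\Omega\ra P_1\ra P_0\ra k\ra0
$$
with $P_0$ and $P_1$ free. Then $\pd_UP_i\le d$ for $i=0,1$.

By (b), the map $\Ext^1_{\ov T}(k,P_1)\ra\Ext^1_{\ov T}(k,P_1/\Omega)$ is onto. Lifting the class of $P_0$, we get a $\ov T$-module $Y$ with submodules $\Omega\subseteq P_1\subseteq Y$ such that
$$
Y/P_1\cong k,\qquad Y/\Omega\cong P_0 .
$$
We regard $Y$ as a $T$-module. The ideal $\ker\pi$ annihilates $P_1$ and $Y/P_1$, so $(\ker\pi)^2$ annihilates $Y$. By (a), $Y$ is a $U$-module.

Let $N$ be a $U$-module and $i>d$. Since $\Ext_U^i(P_0,N)=0$, the restriction map $\Ext^i_U(Y,N)\ra\Ext^i_U(\Omega,N)$ is injective. But it factors through $\Ext^i_U(P_1,N)=0$. Hence $\pd_UY\le d$, and so $\pd_Uk\le d+1$.

Thus $g=\gldim U=\pd_Uk$ is finite. A nonzero integral gives an embedding $k\subseteq B$ of $U$-modules, whence
$$
g\le\max\{\pd_UB,\ \pd_U(B/k)-1\}\le\max\{d,\ g-1\}.
$$
So $g\le d$. On the other hand $g\ge d$, because $U$ is projective over $R$.
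\end{proof}

\section{Integration of abelian extensions}

In this section we first record the lifting property of free Hopf algebras. We then construct a normal Hopf algebra over $B$ which covers a given abelian extension. Finally we abelianize its kernel and prove the main theorem.

\subsection{Free Hopf algebras}

Let us recall from \cite{Take71} the free Hopf algebra $\Hc(D)$ on a coalgebra $D$. Hopf algebra maps out of $\Hc(D)$ are the same as coalgebra maps out of $D$. For $i\ge0$, put $D_i=D$ if $i$ is even and $D_i=D^{\rm cop}$ if $i$ is odd. As an algebra, $\Hc(D)$ is generated by the images of linear maps $j_i:D\ra\Hc(D)$, subject only to the relations saying that $j_{i+1}$ is the inverse of $j_i$ in the convolution algebra $\Hom(D_i,\Hc(D))$. The antipode satisfies $Sj_i=j_{i+1}$.

\begin{lemma}\label{lem-free}
For every $\Hc(D)$-module $N$ we have $\Ext^2_{\Hc(D)}(k,N)=0$. If $D$ and $N$ are finite dimensional, then
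$$
\dim\Ext^1_{\Hc(D)}(k,N)=\dim\Hom_{\Hc(D)}(k,N)+(\dim D-1)\dim N .
$$
\end{lemma}

\begin{proof}
An algebra map $\Hc(D)\ra\Lambda$ amounts to a linear map $j_0:D\ra\Lambda$ for which the successive convolution inverses $j_1,j_2,\dots$ exist. Let $I$ be an ideal of $\Lambda$ with $I^2=0$. The algebra map $\Hom(D_i,\Lambda)\ra\Hom(D_i,\Lambda/I)$ is onto and its kernel has square zero, so every lift of an invertible element is invertible. Therefore, given an algebra map $\Hc(D)\ra\Lambda/I$, every linear lift of its restriction to $D$ extends uniquely to an algebra map $\Hc(D)\ra\Lambda$ lifting it.

It follows that every square zero extension of $\Hc(D)$ splits, so that its second Hochschild cohomology vanishes for all bimodules. It also follows that the derivations with values in a bimodule $M$ correspond bijectively to $\Hom(D,M)$. Both claims now result from the fact that $\Ext^\ast(k,N)$ is the Hochschild cohomology with coefficients in $N$, where the right action is given by $\ve$.
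\end{proof}

\subsection{A normal cover of an abelian extension}\label{sec-cover}

In this subsection $H$ is a finite dimensional abelian extension of $B$, and $\Phi$ is a stable subgroup of $\Aut_\ast(F)$ containing the image of $\rho_H$. We put $E=\Oc(\Phi)$. Then $\rho_H$ gives a Hopf algebra map $E\ra K_H$ which carries the tautological coaction to the coaction \eqref{adjoint}.

\medskip

\nin Let $W=H$ be the regular left comodule, and let $C$ be the matrix coalgebra of the vector space $W$. Thus left comodule structures on $W$ correspond to coalgebra maps out of $C$. In particular we have a surjective coalgebra map $C\ra H$, and we denote by $\pi:C\ra B$ its composite with the projection.

By Lemma \ref{lem-inj}, $W\cong B^{\oplus m}$ over $B$, where $\dim H=mn$. By Proposition \ref{prop-bicrossed} this $B$-comodule lifts to $\Ec_\Phi$. So $\pi$ also lifts to a coalgebra map $C\ra\Ec_\Phi$.

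\medskip

\nin We form the free product of Hopf algebras $T'=E\ast\Hc(C)$, and we extend $\pi$ to $T'$ by putting $\pi=\ve$ on $E$. The maps just described define Hopf algebra maps
\begin{equation}\label{two-maps}
T'\ra H,\qquad T'\ra\Ec_\Phi,
\end{equation}
which commute with the projections onto $B$. The first is surjective, and the second is the identity on $E$.

\medskip

\nin We now impose on $T'$ the relations \eqref{YD}, for all $t\in T'$ and $x\in B$, where $B$ carries the tautological coaction. These relations say that for every finite dimensional left $T'$-comodule $M$ the map
$$
M\ot B\ra B\ot M,\qquad w\ot x\mapsto\pi(w\ns{-1})x\ot w\ns{0},
$$
is colinear. Relations of this kind span a coideal. Indeed, if $u$ and $v$ are the matrices of coefficients of two comodules and $\sigma$ is a scalar matrix, then in matrix notation
$$
\D(u\sigma-\sigma v)=u\ot(u\sigma-\sigma v)+(u\sigma-\sigma v)\ot v,\qquad \ve(u\sigma-\sigma v)=0.
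$$
This coideal and its images under the powers of $S$ generate a Hopf ideal, and we let $T$ be the quotient of $T'$ by it. By Lemma \ref{lem-coaction} and Proposition \ref{prop-bicrossed}, both maps \eqref{two-maps} factor through $T$. In particular $\pi$ descends to $T$, and $E$ embeds in $T$.

\begin{lemma}\label{lem-normal}
Every quotient Hopf algebra of $T$ to which $\pi$ descends is a normal Hopf algebra over $B$.
\end{lemma}

\begin{proof}
Such a quotient has the comodule $W$, so Lemma \ref{lem-inj} applies. Putting $x=1$ in \eqref{YD}, we get $t\ps{1}\ot\pi(t\ps{2})=\Theta(t\ps{2}\ot\pi(t\ps{1}))$, with $\Theta$ as in \eqref{Theta}. As before, $\Theta$ is bijective and fixes every $t\ot1$. Hence the right and the left coinvariants agree.
\end{proof}

\nin Let $\ov C$ be the quotient coalgebra of $C$ defined by the relations
\begin{equation}\label{cocentral}
t\ps{1}\ot\pi(t\ps{2})=t\ps{2}\ot\pi(t\ps{1}),
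\end{equation}
for $t\in C$. Its dual is the centralizer of $B^\ast$ in the matrix algebra $C^\ast$. Since $W$ is free of rank $m$ over the commutative algebra $B^\ast$, we have
\begin{equation}\label{dimC}
\dim\ov C=m^2n .
\end{equation}
The map $\pi$ factors through $\ov C$, because $B$ is cocommutative.

\begin{proposition}\label{prop-fibre}
The right ideal $E^+T$ is a Hopf ideal of $T$, and $T/E^+T\cong\Hc(\ov C)$ over $B$.
\end{proposition}

\begin{proof}
We compute modulo $E^+T\ot B$. The right hand side of \eqref{YD} is congruent to $t\ps{2}\ot\pi(t\ps{1})x$. For $x=1$ this shows that \eqref{cocentral} holds as a congruence for all $t\in T$. Substituting it back, we obtain
$$
t\ps{1}x\ns{-1}\ot\pi(t\ps{2})x\ns{0}\equiv t\ps{1}\ot\pi(t\ps{2})x .
$$
We apply this to $t\ps{1}$ and multiply the second factor on the left by $S(\pi(t\ps{2}))$. As $B$ is cocommutative, the result is
$$
t\,x\ns{-1}\ot x\ns{0}\equiv t\ot x .
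$$
Thus $t(e-\ve(e))\in E^+T$ for every matrix coefficient $e$ of the tautological coaction. Since $\Phi$ is a closed subgroup scheme of the general linear group of $B$, these elements $e-\ve(e)$ generate the ideal $E^+$ of $E$. Hence $TE^+\subseteq E^+T$. So $E^+T$ is the ideal generated by $E^+$, which is a Hopf ideal.

Since \eqref{cocentral} holds in $T/E^+T$, the map $C\ra T/E^+T$ factors through $\ov C$. It induces a Hopf algebra map $\Hc(\ov C)\ra T/E^+T$.

Conversely, the elements of $\Hc(\ov C)$ which satisfy \eqref{cocentral} form a subalgebra. This subalgebra contains $\ov C$, and applying $S\ot S$ shows that it is stable under $S$. So \eqref{cocentral} holds on all of $\Hc(\ov C)$. Therefore the map $T'\ra\Hc(\ov C)$, given by $\ve$ on $E$ and by the projection on $C$, respects the relations \eqref{YD}. It induces a Hopf algebra map $T/E^+T\ra\Hc(\ov C)$. The two maps are inverse to each other on generators.
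\end{proof}

\subsection{The main theorem}

We can now prove the main result of the paper.

\begin{theorem}\label{main}
Let $H$ be a finite dimensional abelian extension of $B=kF$. The following are equivalent.
\begin{enumerate}
\item[(1)] The image of $\rho_H$ is contained in a smooth stable subgroup $\Phi$ of $\Aut_\ast(F)$.
\item[(2)] There is a surjection $U\ra H$ over $B$, where $U$ is an affine abelian extension of $B$ of finite global dimension.
\end{enumerate}
Any $U$ as in {\rm (2)} is noetherian and a finite module over its center. Given $\Phi$ as in {\rm (1)}, one can choose $U$ so that
\begin{equation}\label{gldim}
\gldim U=\dim\Phi+(\dim H)^2-\dim B+1 .
\end{equation}
\end{theorem}

\begin{proof}
Assume (2). An affine Hopf algebra is generated by a finite dimensional subcoalgebra. So Proposition \ref{prop-affine} shows that $U$ is noetherian and finite over its center, and that $K_U$ is affine. As $U$ is projective over $K_U$, the trivial $K_U$-module has finite projective dimension. Hence the local ring of $\G_U$ at the identity is regular, and $\G_U$ is smooth. The image of $\rho_U$ is then smooth. By Lemma \ref{lem-image} it is stable and contains the image of $\rho_H$. This proves (1).

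\medskip

\nin Assume (1). Let $T$ be the Hopf algebra constructed in Subsection \ref{sec-cover}, let $K$ be its kernel, and let $\Fc$ be the commutator ideal of $K$. By Lemmas \ref{lem-normal} and \ref{lem-ab} we may define the Hopf algebra
$$
U=T/\Fc T .
$$
It is a normal Hopf algebra over $B$ by Lemma \ref{lem-normal}, and its kernel is $R=K/\Fc$ by Lemma \ref{lem-galois}(iii). So $U$ is an abelian extension. As a Hopf algebra it is generated by $C$ and by the matrix coefficients of the tautological coaction. By Proposition \ref{prop-affine}, both $U$ and $R$ are affine.

The kernels of $H$ and $\Ec_\Phi$ are commutative, so the maps \eqref{two-maps} factor through $U$. The first one gives the required surjection $U\ra H$. The second one restricts to a Hopf algebra map $R\ra E$ which is left inverse to the natural map $E\ra R$. Consequently
\begin{equation}\label{split}
\G_U\cong\G_0\rtimes\Phi,\qquad\text{where}\quad\G_0=\Spec(R/E^+R).
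\end{equation}

\medskip

\nin We next show that $\G_0$ is smooth. Put $\ov T=T/E^+T$, which is $\Hc(\ov C)$ by Proposition \ref{prop-fibre}. It is a Hopf algebra over $B$ by Lemma \ref{lem-normal}, and its kernel is $\ov K=K/E^+K$ by Lemma \ref{lem-galois}(iii). Thus $R/E^+R$ is the largest commutative quotient of $\ov K$. In other words, the points of $\G_0$ in a commutative algebra are the algebra maps from $\ov K$ to it.

Let $N=\Hom_{\ov K}(\ov T,k)$ be the coinduced module. It is dual to $\ov T/\ov K{}^+\ov T=B$, so $\dim N=n$. Since $\ov T$ is projective over $\ov K$, we have
$$
\Ext^i_{\ov K}(k,k)\cong\Ext^i_{\ov T}(k,N),\qquad i\ge0 .
$$
Lemma \ref{lem-free} and \eqref{dimC} now give
\begin{equation}\label{ext}
\Ext^2_{\ov K}(k,k)=0,\qquad\dim\Ext^1_{\ov K}(k,k)=1+(m^2n-1)n .
\end{equation}

Let $\Lambda'\ra\Lambda$ be a surjection of finite dimensional commutative local algebras, with one dimensional kernel. Consider an algebra map $\ov K\ra\Lambda$ which reduces to $\ve$ modulo the maximal ideal. The obstruction to lifting it to $\Lambda'$ lies in the second Hochschild cohomology of $\ov K$ with trivial coefficients. This group is $\Ext^2_{\ov K}(k,k)=0$. Hence the algebraic group scheme $\G_0$ is smooth at the identity, and so it is smooth. Its tangent space at the identity is $\Ext^1_{\ov K}(k,k)$. By \eqref{split} and \eqref{ext}, the group $\G_U$ is smooth of dimension
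$$
d=\dim\Phi+m^2n^2-n+1 .
$$

\medskip

\nin Finally we apply Proposition \ref{prop-regular} to the maps $T\ra U$ and $T\ra\ov T$. Condition (a) holds by Lemma \ref{lem-ab}, and condition (b) holds by Lemma \ref{lem-free}. Condition (c) holds because $R$ is the coordinate ring of a smooth group of dimension $d$. We conclude that $\gldim U=d$, which proves (2) and \eqref{gldim}.
\end{proof}

\section{Illustration}

In this section we first apply Theorem \ref{main} with the two extreme choices $\Phi=1$ and $\Phi=\Aut_\ast(F)$. This proves the statements listed in the introduction. We then give an extension for which no choice of $\Phi$ is possible.

\subsection{Finite group schemes and their Drinfeld doubles}

An abelian extension $H$ is called \emph{cocentral} if \eqref{cocentral} holds for all $t\in H$. In this case the coaction \eqref{adjoint} is trivial, and Theorem \ref{main} applies with $\Phi=1$.

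\begin{corollary}
Every finite dimensional cocentral abelian extension $H$ of $kF$ has a smooth integration which is affine, finite over its center, and of global dimension $(\dim H)^2-\dim kF+1$.
\end{corollary}

\begin{corollary}\label{cor-double}
Let $B$ be a cocommutative Hopf algebra of dimension $n$. Then $B$ has a cocommutative smooth integration of global dimension $n^2-n+1$, and the Drinfeld double $D(B)$ has a smooth integration of global dimension $n^4-n+1$. Both integrations are affine and finite over their centers.
\end{corollary}

\begin{proof}
For $H=B$ and $\Phi=1$ we have $m=1$ and $\ov C=B$. So $T=\Hc(B)$ by Proposition \ref{prop-fibre}. This Hopf algebra is cocommutative, and hence so is its quotient $U$.

Since $B$ is cocommutative, $D(B)$ is the smash product $B^\ast\# B$ as an algebra, and it is $B^{\ast\,\rm cop}\ot B$ as a coalgebra \cite[\S10.3]{Mont}. The projection $\ve\ot\Id$ makes it a cocentral abelian extension of $B$, of dimension $n^2$.
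\end{proof}

\begin{example}
If $F$ is a finite group, then $\Hc(kF)$ is the group algebra of the free group $\mathsf F$ on the set $F$. We find $U=k[\mathsf F/[\mathsf R,\mathsf R]]$, where $\mathsf R=\ker(\mathsf F\ra F)$, and $n^2-n+1$ is the rank of $\mathsf R$ given by Schreier's formula. So in this case we recover the construction of \cite{Higm,AuslKura}.

If instead $F=G_{(r)}$ is the $r$-th Frobenius kernel of a smooth group of dimension $s$ in characteristic $p$, then $n=p^{rs}$. Corollary \ref{cor-double} integrates the algebra of distributions $kG_{(r)}$, as well as its double, for every $r\ge1$.
\end{example}

\subsection{Extensions with arbitrary mutual actions}

\begin{corollary}\label{cor-all}
Assume that $F$ is constant, or infinitesimal of height one, or a Frobenius kernel of a smooth algebraic group. Then every finite dimensional abelian extension of $kF$ has a smooth integration which is affine and finite over its center.
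\end{corollary}

\begin{proof}
The group scheme $\Aut_\ast(F)$ is stable, so it suffices to show that it is smooth. If $F$ is constant, it is a symmetric group. In the other two cases $k$ has characteristic $p>0$, and
$$
\Oc(F)\cong k[x_1,\dots,x_s]/(x_1^q,\dots,x_s^q)
$$
for a single power $q$ of $p$. Let $\mathfrak m$ be the maximal ideal of this algebra. For a commutative algebra $R$, every $y\in R\ot\mathfrak m$ satisfies $y^q=0$. So the augmented $R$-algebra endomorphisms of $R\ot\Oc(F)$ correspond to arbitrary $s$-tuples of elements of $R\ot\mathfrak m$. Hence $\Aut_\ast(F)$ is an open subscheme of an affine space, of dimension $s(q^s-1)$.
\end{proof}

\begin{example}
Let a restricted Lie algebra be the direct sum, as a vector space, of restricted subalgebras $\Fg_1$ and $\Fg_2$, of dimensions $s_1$ and $s_2$. The bicrossed product of $u(\Fg_2)^\ast$ and $u(\Fg_1)$ is an abelian extension of $u(\Fg_1)$, and so is each of its twists by a compatible pair of cocycles. Since $u(\Fg_1)$ is the group algebra of a height one group scheme, Corollary \ref{cor-all} and \eqref{gldim} give a smooth integration of global dimension
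$$
s_1(p^{s_1}-1)+p^{2(s_1+s_2)}-p^{s_1}+1 .
$$
None of the three Lie algebras has to come from an algebraic group. In particular they may be of Cartan type.
\end{example}

\subsection{An extension which fails the criterion}

\begin{example}\label{ex-fail}
Let $k$ have characteristic $p>0$, and let $F=\alpha_p\times\alpha_{p^2}$, so that $\Oc(F)=k[x,y]/(x^p,y^{p^2})$. The group scheme $\G=\alpha_p$ acts faithfully on $F$ by the group automorphisms
$$
(x,y)\mapsto(x+\epsilon y,\ y),\qquad\epsilon^p=0 .
$$
A group automorphism $\vp$ satisfies $\vp\lt f=\vp$, so $\G$ is a stable subgroup of $\Aut_\ast(F)$. Let $H=\Ec_\G$. This is an abelian extension of dimension $p^4$, and the image of $\rho_H$ is $\G$ by Proposition \ref{prop-bicrossed}.

The subspace $\{a\in\Oc(F)\mid a^p=0\}$ is preserved by every $k$-point of $\Aut_\ast(F)$, and hence by every smooth subgroup. It contains $x$ but not $y$, so it is not preserved by $\G$. Therefore $H$ does not satisfy the conditions of Theorem \ref{main}.

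This is not a counterexample to the question of the introduction. The algebra $H=\Oc(\G)\ot kF$ is commutative, so it is a quotient of some $\Oc(GL_N)$. The example shows only that a smooth integration cannot always be chosen to be an abelian extension of the same $kF$.
\end{example}

\end{document}
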